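\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\pf}{\noindent{\bf Proof}. }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title[Sharp extinction time tails in SOC]{Sharp tails of the extinction time in stochastic models of self-organized criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The singular diffusions of the Zhang and Bak--Tang--Wiesenfeld (BTW) models are studied in every dimension, with multiplicative noise of arbitrary strength and possibly infinitely many modes. In the Zhang model, the time needed to reach the critical state is shown to have an exponential tail, and the best rate valid for all noises is found. In the BTW model with spatially H\"older continuous noise, the tail is at most $\exp(-c\log^2t)$, and this order is attained. For merely continuous noise coefficients in dimension $d\ge5$, the BTW model can fail to reach the critical state.
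\end{abstract}

\maketitle

\section{Introduction}

A system shows self-organized criticality (SOC) if its own dynamics drive it to a critical state, with no parameter being adjusted. The standard examples are the sand pile of Bak, Tang and Wiesenfeld \cite{BTW} and the model of Zhang \cite{Z}; see \cite{J} for the physical background. In the continuum description of \cite{BJ}, the excess $X\ge0$ of the density over its critical value solves $\partial_tX=\Delta\Psi(X)$, where
\begin{equation}\label{soc}
\Psi(r)=\rho\,\sign r+\delta r,\qquad \rho>0 .
\end{equation}
Here $\delta=0$ in the BTW model and $\delta>0$ in the Zhang model. Reaching the critical state means that the extinction time $\tau$ of $X$ is finite. Without noise this goes back to \cite{DD}.

Barbu, Blanchard, Da Prato and R\"ockner \cite{BBDR} (see also \cite{BDR1}) added a linear multiplicative noise. For $\delta>0$, $d=1$ and finitely many noise modes they proved a bound of the form $\PP(\tau<\infty)\ge1-C|X(0)|_{H^{-1}}$, and they suspected that the probability is in fact smaller than one. R\"ockner and Wang \cite{RW} obtained exponential moments of $\tau$ for the Zhang model in all dimensions, provided the noise is small. For the BTW model, Barbu and R\"ockner \cite{BR} proved asymptotic extinction. Gess \cite{G} then proved $\tau<\infty$ a.s.\ in all dimensions, for nonnegative data and finitely many $C^2$ modes, under a condition which is verified through the size of the set where the noise is weak. His proof waits for a long interval on which the Brownian motions barely move, and his theorem contains no tail estimate. For fast diffusion, $\Psi(r)=|r|^m\sign r$, extinction with positive probability is proved in \cite{BDR2,RW}. Criteria for almost sure extinction in terms of the Hilbert space norm alone are given in \cite{RW,HLL,FHL}; they are suited to noise which is constant in space.

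In this note we determine how long the relaxation takes, in all dimensions, for signed data and infinitely many modes. First, for the Zhang model with noise of any strength,
\[
\PP(\tau>t)\le C\,|X(0)|_{L^1}\,e^{-\delta\lambda_1t},\qquad t\ge1,
\]
where $\lambda_1$ is the first Dirichlet eigenvalue (Theorem \ref{zhang}). So the probability estimated in \cite{BBDR} equals one, and the smallness condition of \cite{RW} is not needed. The same method gives almost sure extinction for fast diffusion with $(d-2)^+/d<m<1$. Second, for the BTW model with any H\"older continuous noise,
\[
\PP(\tau>t)\le e^{-c(\log t)^2}\qquad\mbox{for large }t
\]
(Theorem \ref{btw}). This removes the restrictions of \cite{G} listed above and shows that all moments of $\tau$ are finite. Third, both bounds are sharp (Theorem \ref{sharp}). Finally, H\"older continuity cannot be weakened to continuity: for $d\ge5$ we construct a noise for which the BTW equation is well posed but $\PP(\tau=\infty)>0$ (Theorem \ref{survival}).

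Here is a heuristic reason for the unusual BTW tail. Near a zero of the noise there is, for each time scale $s$, a layer in which the noise acts on just that scale. With a probability polynomial in $t$, the noise piles up enough mass in this layer to protect the region inside it during $[s,2s]$. Survival until time $t$ requires about $\log t$ such events.

We now fix the framework. Let $\OO\subset\R^d$, $d\ge1$, be a bounded domain with smooth boundary. We consider
\begin{equation}\label{eq}
\left\{\begin{array}{l}
dX(t)-\Delta\Psi(X(t))dt\ni X(t)dW(t)\quad\mbox{in }(0,\infty)\times\OO,\\
\Psi(X(t))\ni0\quad\mbox{on }(0,\infty)\times\partial\OO,\\
X(0)=x,
\end{array}\right.
\end{equation}
where $W(t,\xi)=\sum_{k=1}^Nf_k(\xi)\beta_k(t)$, $N\le\infty$, and the $\beta_k$ are independent Brownian motions on a stochastic basis $(\Omega,\FF,\{\FF_t\},\PP)$ satisfying the usual conditions.

We write $|\cdot|_p$ for the norm of $L^p(\OO)$ and $\langle\cdot,\cdot\rangle_2$ for the scalar product of $L^2(\OO)$. The Dirichlet eigenpairs of $-\Delta$ are $(\lambda_j,e_j)$, with $|e_j|_2=1$ and $e_1>0$. The operator $G=(-\Delta)^{-1}$ has kernel $g\ge0$. The space $H=H^{-1}(\OO)$ carries the scalar product $\langle u,v\rangle=\langle Gu,v\rangle_2$ and the norm $|\cdot|_{-1}$. Recall that $L^r(\OO)\subset H$ if $r>1$ and $r\ge2d/(d+2)$. Positive constants $c,C$ may change from line to line. The following is always assumed.

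\begin{Hypothesis}\label{hyp}
\begin{enumerate}
\item[(i)] $\Psi:\R\to2^\R$ is maximal monotone and everywhere defined, $0\in\Psi(0)$, and $|y|\le C(1+|r|)$ for $y\in\Psi(r)$.
\item[(ii)] $f=(f_k):\overline\OO\to\ell^2$ is continuous, and for some $K<\infty$
\[
\sum_k|f_ku|_{-1}^2\le K|u|_{-1}^2,\qquad u\in L^2(\OO).
\]
\end{enumerate}
\end{Hypothesis}

The inequality in (ii) is the usual condition for well-posedness in $H$, and $K$ need not be small. The identity
\begin{equation}\label{mult}
f_ku=-\operatorname{div}(f_k\nabla Gu)+\nabla f_k\cdot\nabla Gu
\end{equation}
shows that (ii) holds for every Lipschitz map $f:\overline\OO\to\ell^2$. Another example is the noise of \cite{BBDR}, where $d\le3$, $f_k=\mu_ke_k$ and $\sum\mu_k^2\lambda_k^2<\infty$. In that case $\sum|f_k|^2_{H^2}<\infty$ and $H^2\subset W^{1,4}\cap C^{1/2}$, so (ii) holds and $f$ is H\"older continuous.

We denote by $|f(\xi)|$ the $\ell^2$-norm and set
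\[
F=\max_{\overline\OO}|f|,\qquad \EE(t,\xi)=\exp\big(W(t,\xi)-\tfrac t2|f(\xi)|^2\big).
\]
We use a jointly measurable version of $W$ which is continuous in $t$ for a.e.\ $\xi$, and jointly continuous if $f$ is H\"older continuous.

\section{Existence, uniqueness and a priori bounds}

In this section the initial value $x\in L^2(\Omega\times\OO)$ may be random and is $\FF_0$-measurable.

\begin{Definition}
A solution to \eqref{eq} is a continuous adapted $H$-valued process $X$, together with a progressively measurable $\eta$, such that $X,\eta\in L^2(\Omega\times(0,T)\times\OO)$ for all $T$, $\eta\in\Psi(X)$ a.e., and $\PP$-a.s., for all $j$ and $t$,
\begin{equation}\label{weak}
\langle X(t),e_j\rangle_2=\langle x,e_j\rangle_2-\lambda_j\int_0^t\langle\eta,e_j\rangle_2ds+\sum_k\int_0^t\langle f_kX,e_j\rangle_2d\beta_k .
\end{equation}
\end{Definition}

By \cite[Theorem 4.2.5]{PR}, relation \eqref{weak} implies
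\begin{equation}\label{ito}
d|X|_{-1}^2=\Big(-2\langle\eta,X\rangle_2+\sum_k|f_kX|_{-1}^2\Big)dt+2\sum_k\langle f_kX,X\rangle d\beta_k .
\end{equation}
The next result is essentially known \cite{BBDR,BDR1,RW}. We recall the argument because our assumptions differ slightly and the approximation is needed later.

\begin{Theorem}\label{exist}
Equation \eqref{eq} has a unique solution $(X,\eta)$, and $\E|X(t)|_2^2\le e^{F^2t}\E|x|_2^2$ for all $t$.
\end{Theorem}

\pf
Uniqueness of $X$ follows from \eqref{ito} for the difference of two solutions, monotonicity and Gronwall's lemma. Then \eqref{weak} determines $\eta$.

For $\lambda\in(0,1)$ put $J_\lambda=(1+\lambda\Psi)^{-1}$ and $\Psi_\lambda(r)=(r-J_\lambda r)/\lambda+\lambda r$. This function is Lipschitz, $\Psi_\lambda(0)=0$, $\Psi_\lambda'\ge\lambda$, and $|\Psi_\lambda(r)|\le C(1+|r|)$ uniformly in $\lambda$. By \cite[Theorem 4.2.4]{PR}, the equation with $\Psi_\lambda$ in place of $\Psi$ has a solution $X_\lambda$, with $\eta_\lambda=\Psi_\lambda(X_\lambda)$. It is the weak limit of the Galerkin approximations in the basis $\{e_j\}$. It\^o's formula for their $L^2$-norms gives
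\[
\E|X_\lambda(t)|_2^2+2\lambda\,\E\int_0^t|\nabla X_\lambda|_2^2ds\le e^{F^2t}\E|x|_2^2 .
\]
Monotonicity of $\Psi$ yields $(\Psi_\lambda(r)-\Psi_\mu(r'))(r-r')\ge-C(\lambda+\mu)(1+r^2+r'^2)$. Hence, by \eqref{ito} and the Burkholder--Davis--Gundy and Gronwall inequalities, $X_\lambda$ converges to some $X$ in $L^2(\Omega;C([0,T];H))$ as $\lambda\to0$. Along a sequence we therefore have
\begin{equation}\label{conv}
\begin{array}{l}
X_\lambda\rightharpoonup X,\quad\eta_\lambda\rightharpoonup\eta\quad\mbox{in }L^2(\Omega\times(0,T)\times\OO),\\
X_\lambda(t)\rightharpoonup X(t)\quad\mbox{in }L^2(\Omega\times\OO)\mbox{ for every }t,
\end{array}
\end{equation}
and \eqref{weak} holds. Comparing the expectations of \eqref{ito} for $X_\lambda$ and $X$, we get $\E\int_0^T\langle\eta_\lambda,X_\lambda\rangle_2ds\to\E\int_0^T\langle\eta,X\rangle_2ds$. Since $\eta_\lambda-\lambda X_\lambda\in\Psi(J_\lambda X_\lambda)$ and $X_\lambda-J_\lambda X_\lambda\to0$ in $L^2$, maximal monotonicity gives $\eta\in\Psi(X)$.
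\epf

Because $X_\lambda,\eta_\lambda\in L^2(\Omega\times(0,T);H_0^1(\OO))$, we may apply to $X_\lambda$ the It\^o formula for integral functionals in $H_0^1\subset L^2\subset H^{-1}$; see \cite[Sections 3 and 4]{K}. The next estimate is a weighted form of the mass inequality of \cite{BR}. Superharmonic weights also appear in \cite{G}.

\begin{Proposition}\label{kato}
Let $\varphi\in C^2(\overline\OO)$ with $\varphi\ge0$ and $\Delta\varphi\le0$, and put $\ell(t)=\langle|X(t)|,\varphi\rangle_2$. Then for $s\le t$
\begin{align}
\E\Big[\ell(t)+\int_s^t\langle|\eta|,-\Delta\varphi\rangle_2dr\,\Big|\,\FF_s\Big]&\le\ell(s),\label{k1}\\
\E[\ell(t)^2\,|\,\FF_s]&\le e^{F^2(t-s)}\ell(s)^2.\label{k2}
\end{align}
Moreover, for each $s$ and a.e.\ $\xi\in\OO$,
\begin{equation}\label{k3}
\E\Big[\int_s^\infty|\eta(r,\xi)|dr\,\Big|\,\FF_s\Big]\le(G|X(s)|)(\xi).
\end{equation}
\end{Proposition}

\pf
For $A\in\FF_s$, the process $1_AX(s+\cdot)$ solves the time-shifted equation. So it suffices to prove \eqref{k1} and \eqref{k2} for $s=0$, with expectations on both sides.

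Apply It\^o's formula to $\int_\OO j_\eps(X_\lambda)\varphi\,d\xi$, where $j_\eps(r)=\sqrt{r^2+\eps^2}-\eps$. The It\^o correction vanishes as $\eps\to0$, since $r^2j_\eps''(r)\le\eps$. The remaining drift is at most $-\int j_\eps'(X_\lambda)\nabla\eta_\lambda\cdot\nabla\varphi\,d\xi$. As $X_\lambda$ and $\eta_\lambda$ have the same sign, this tends to $-\int\nabla|\eta_\lambda|\cdot\nabla\varphi\,d\xi=\langle|\eta_\lambda|,\Delta\varphi\rangle_2$. Thus $\ell_\lambda=\langle|X_\lambda|,\varphi\rangle_2$ satisfies
\[
\ell_\lambda(t)+\int_0^t\langle|\eta_\lambda|,-\Delta\varphi\rangle_2dr\le\ell(0)+\sum_k\int_0^t\langle f_k|X_\lambda|,\varphi\rangle_2d\beta_k .
\]
The martingale has quadratic variation at most $F^2\int_0^t\ell_\lambda^2dr$. Taking first and second moments and using Gronwall's lemma, we get both inequalities for $X_\lambda$. Their left-hand sides are convex and continuous on $L^2$, so they pass to the limit \eqref{conv}. For \eqref{k3}, take $\varphi=Gh$ with arbitrary $0\le h\in C_c^\infty(\OO)$ and let $t\to\infty$.
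\epf

For finitely many smooth modes, a pointwise bound of the following kind is due to Gess \cite{G}, after an $L^2$ version in \cite{BR}.

\begin{Proposition}\label{point}
Let $\Psi=\rho\,\sign$. For $s\le t$ we have, $\PP$-a.s.\ and a.e.\ in $\OO$,
\begin{equation}\label{pw}
X^\pm(t)/\EE(t)\le X^\pm(s)/\EE(s).
\end{equation}
In particular $|X(t)|\le|x|\EE(t)$, and $x\ge0$ implies $X\ge0$. Moreover, for fixed $t$ and a.e.\ $(\omega,\xi)$,
\begin{equation}\label{alive}
\pm X(t,\xi)>0\quad\Longrightarrow\quad\eta(s,\xi)=\pm\rho\ \mbox{ for a.e. }s\le t.
\end{equation}
\end{Proposition}

\pf
By symmetry and a time shift, \eqref{pw} reduces to $X(t)\le x^+\EE(t)$. Let $\tilde f$ be smooth on $\overline\OO$ with finitely many nonzero components, and let $\tilde\EE$ be the corresponding exponential. Let $\psi$ be $\FF_0$-measurable with finitely many values in $C_c^\infty(\OO)$. Put $v=\psi\tilde\EE^{1/2}$ and $U=v^2$, so that $dU=\sum\tilde f_kUd\beta_k$ and $|\nabla U|^2=4U|\nabla v|^2$.

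Here $\Psi_\lambda'(r)=\lambda^{-1}1_{\{|r|<\rho\lambda\}}+\lambda$. In It\^o's formula for $|(X_\lambda-U)^+|_2^2$, the diffusion therefore contributes
\begin{align*}
-2\int_{\{X_\lambda>U\}}\Psi_\lambda'(X_\lambda)\nabla X_\lambda\cdot\nabla(X_\lambda-U)d\xi
&\le\frac12\int_{\{X_\lambda>U\}}\Psi_\lambda'(X_\lambda)|\nabla U|^2d\xi\\
&\le2\int_\OO\big(\rho1_{\{0<U<\rho\lambda\}}+\lambda U\big)|\nabla v|^2d\xi .
\end{align*}
The last expression tends to zero in $L^1(\Omega\times(0,t))$ by dominated convergence. The It\^o correction is at most $2F^2|(X_\lambda-U)^+|_2^2+2\max|f-\tilde f|^2|U|_2^2$. Gronwall's lemma and \eqref{conv} give
\[
\E|(X(t)-U(t))^+|_2^2\le e^{2F^2t}\Big(\E|(x-\psi^2)^+|_2^2+2\max|f-\tilde f|^2\,\E\int_0^t|U|_2^2ds\Big).
\]
Let first $\tilde f\to f$ uniformly, and then $\psi^2\to x^+$ in $L^2(\Omega\times\OO)$. This proves \eqref{pw}, and \eqref{alive} follows by Fubini's theorem.
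\epf

\section{Extinction with probability one and tail estimates}

From now on $x\in L^2(\OO)$ is deterministic. Put
\[
V(t)=|X(t)|_{-1},\qquad D(t)=\langle\eta(t),X(t)\rangle_2\ge0,\qquad\tau=\inf\{t\ge0:\ V(t)=0\}.
\]
By \eqref{ito}, $e^{-Kt}V(t)^2$ is a nonnegative continuous supermartingale. Hence $X(t)=0$ for all $t\ge\tau$, $\PP$-a.s., as observed in \cite{RW}. We begin with a criterion for extinction within one unit of time, in which the size of $V$ at the start plays no role.

\begin{Proposition}\label{crit}
Let $a,b,c_0>0$. For each $s\ge0$ there is a random variable $\Lambda_s>0$ with $\E[\Lambda_s^2|\FF_s]\le C(a,b,c_0,K)$ such that the following holds $\PP$-a.s. If $\tau>s+1$, $R>0$, and
\begin{equation}\label{diss}
D\ge c_0V^2\big(V^{-a}+(V/R)^b\big)
\end{equation}
on a subset of $[s,s+1]$ of measure at least $1/3$, then $\Lambda_sR\ge1$.
\end{Proposition}

\pf
Before time $\tau$ put $\theta_k=\langle f_kX,X\rangle/V^2$ and $\theta_0=\sum_{k\ge1}(|f_kX|_{-1}^2/(2V^2)-\theta_k^2)$. From $\tau$ on, let these be zero. Then $\sum_{k\ge1}\theta_k^2\le K$ and $|\theta_0|\le K$. Define
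\[
A(t)=\int_s^t\theta_0dr+\sum_{k\ge1}\int_s^t\theta_kd\beta_k,\qquad A^*=\max_{[s,s+1]}|A|.
\]
We have $\E[e^{qA^*}|\FF_s]\le C(q,K)$ for every $q$. On $\{\tau>s+1\}$, formula \eqref{ito} gives $d\log V=-DV^{-2}dt+dA$ on $[s,s+1]$. So $v=Ve^{-A}$ is positive, absolutely continuous and nonincreasing. Wherever \eqref{diss} holds,
\[
-v'/v\ge c_0e^{-(a+b)A^*}\big(v^{-a}+(v/R)^b\big).
\]
Separating variables, we find
\[
\frac{c_0}3e^{-(a+b)A^*}\le\int_0^\infty\frac{dv}{v\,(v^{-a}+(v/R)^b)}=C(a,b)R^{ab/(a+b)}.
\]
We may thus take for $\Lambda_s$ a constant multiple of $\exp((a+b)^2A^*/(ab))$.
\epf

\begin{Theorem}\label{zhang}
Assume that for some $\rho>0$, $\delta\ge0$ and $m\in[0,1)$
\[
|y|\ge\rho|r|^m+\delta|r|\qquad\mbox{for all }r\ne0,\ y\in\Psi(r).
\]
\begin{enumerate}
\item[(i)] If $\delta>0$, there is a constant $C$, independent of $x$, such that
\begin{equation}\label{exp}
\PP(\tau>t)\le C\,\langle|x|,e_1\rangle_2\;e^{-\delta\lambda_1t},\qquad t\ge1.
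\end{equation}
\item[(ii)] If $\delta=0$ and $m>(d-2)^+/d$, then $\PP(\tau<\infty)=1$.
\end{enumerate}
\end{Theorem}

\pf
In both cases $D\ge\rho|X|_{1+m}^{1+m}+\delta|X|_2^2$.

(i) Fix $r\in(1+m,2)$ with $r>2d/(d+2)$. Interpolating as in \cite{RW}, we have for some $\theta\in(0,1)$
\[
V\le C|X|_r\le C|X|_{1+m}^\theta|X|_2^{1-\theta}\le CD^{\frac\theta{1+m}+\frac{1-\theta}2}.
\]
The last exponent exceeds $1/2$, so $D\ge cV^{2-a}$ for some $a>0$.

Let $\ell=\langle|X|,e_1\rangle_2$. For small $\eps>0$ and $1/q=1-(r+\eps)/2$, H\"older's inequality gives
\[
|X|_r^r\le\ell^\eps\,|X|_2^{r-\eps}\,|e_1^{-\eps}|_q .
\]
The last factor is finite once $\eps q<1$, because $e_1\ge c\operatorname{dist}(\cdot,\partial\OO)$ by Hopf's lemma. Hence $D\ge cV^2(V/\ell)^b$ with $b=2\eps/(r-\eps)$, whenever $V>0$. On $\{\tau>s+1\}$, inequality \eqref{diss} therefore holds with $R=2\int_s^{s+1}\ell\,dt$ on at least half of $[s,s+1]$. Proposition \ref{crit}, the Cauchy--Schwarz inequality and \eqref{k2} give
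\begin{equation}\label{onestep}
\PP(\tau>s+1\,|\,\FF_s)\le\E[\Lambda_sR\,|\,\FF_s]\le C\ell(s).
\end{equation}
By \eqref{k1} with $\varphi=e_1$, the function $y=\E\ell$ satisfies $y(t)+\delta\lambda_1\int_s^ty\le y(s)$ for all $s\le t$. So $y$ is nonincreasing and $(1+\delta\lambda_1(t-s))y(t)\le y(s)$. Iterating over fine partitions yields $y(s)\le e^{-\delta\lambda_1s}y(0)$. Now take expectations in \eqref{onestep} with $s=t-1$.

(ii) The condition on $m$ allows us to fix $r$ with $\max\{1,\frac{2d}{d+2}\}<r<\frac2{2-m}$. Then $r<1+m$, so $D\ge cV^{1+m}$. Also $(r-1)/m<r/2$. For small $\gamma_3>0$, the numbers
\[
\gamma_1=\frac{r-1+(1-m)\gamma_3}m,\qquad\gamma_2=1-\gamma_1-\gamma_3
\]
are therefore positive, and $\gamma_1<r/2$. Put $M=|X|_1$ and $J=\int_\OO|X|^md\xi$. Since $(1+m)\gamma_1+\gamma_2+m\gamma_3=r$, H\"older's inequality gives $V^r\le CD^{\gamma_1}M^{\gamma_2}J^{\gamma_3}$.

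Let $M_n=3\int_n^{n+1}Mdt$ and $J_n=3\int_n^{n+1}Jdt$. On at least a third of $[n,n+1]$ we have both $M\le M_n$ and $J\le J_n$. If $\tau>n+1$, then \eqref{diss} holds there with
\[
a=1-m,\qquad b=r/\gamma_1-2,\qquad R=R_n:=(M_n^{\gamma_2}J_n^{\gamma_3})^{1/(b\gamma_1)}.
\]
By \eqref{k1} with $\varphi=1$ and with $\varphi=G1$, we have $\E M_n\le3|x|_1$ and $\sum_n\E J_n<\infty$. So $\Lambda_nR_n\to0$ in probability, and $\PP(\tau>n+1)\le\PP(\Lambda_nR_n\ge1)\to0$.
\epf

In the BTW model $D=\rho|X|_1$, which does not control $V$ if $d\ge2$. We use instead the time integral of $\eta$. This is the Baiocchi transform of free boundary theory, called the odometer in the theory of sand piles (cf.\ \cite{LP}). We first need an estimate for the noise alone. Put
\[
s_i=2^i,\qquad I_n=\{n,\dots,2n-1\}.
\]

\begin{Proposition}\label{gauss}
Let $f:\overline\OO\to\ell^2$ be H\"older continuous with some exponent $\alpha\in(0,1]$.
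\begin{enumerate}
\item[(i)] For $\eps>0$ and $n\ge n_0(\eps)$,
\[
\PP\Big(\max_{[0,4^n]\times\overline\OO}\EE>e^{\eps n^2}\Big)\le e^{-\eps n^2/2}.
\]
\item[(ii)] There is $c>0$, depending only on $f$ and $\OO$, with the following property. Let $\nu$ be a measure on $\OO$ with $\nu(\OO)\le A$, and put $Z_i=\int\EE(s_i,y)\nu(dy)$. If $n\ge n_0(A)$, then with probability at least $1-e^{-cn^2}$ we have $Z_i\le2e^{n/3}$ for at least $n/2$ indices $i\in I_n$.
\end{enumerate}
\end{Proposition}

\pf
We use Dudley's entropy bound and Gaussian concentration (see \cite{L}), the latter in the following form. For absolutely continuous $h:\R_+\to\ell^2$ with $h(0)=0$, let $\|h\|^2=\int|h'|^2ds$. Suppose that a continuous functional $\Phi$ on $C([0,4^n]\times\overline\OO)$ changes by at most $L\|h\|$ when $f(y)\cdot h(s)$ is added to its argument. Then
\begin{equation}\label{conc}
\PP\big(\Phi(W)\ge\E\Phi(W)+r\big)\le e^{-r^2/(2L^2)},\qquad r>0.
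\end{equation}

(i) Let
\[
u(s,y)=\frac{W(s,y)}{(1+s|f(y)|^2)^{1/2}},\qquad S=\max_{[0,4^n]\times\overline\OO}u\ge0 .
\]
Then $u(s,y)$ is the Wiener integral of $z/(1+|z|^2)^{1/2}$, where $z=1_{[0,s]}f(y)\in L^2(\R_+;\ell^2)$. This is a $1$-Lipschitz function of $z$ with values in the unit ball. The canonical metric of $u$ is therefore bounded by $2$ and by $C(|s-s'|^{1/2}+2^n|y-y'|^\alpha)$. Its covering number at radius $r\le2$ is at most $(C2^n/r)^{2+d/\alpha}$, and Dudley's bound gives $\E S\le C_0\sqrt n$. Moreover \eqref{conc} applies to $S$ with $L=1$. Assertion (i) follows, because
\[
\log\EE(s,y)\le S(1+s|f(y)|^2)^{1/2}-\tfrac12s|f(y)|^2\le\tfrac12(S^2+1).
\]

(ii) For $h$ as above let $b_j^2=\int_{2^{j-1}}^{2^j}|h'|^2ds$, $j\in\mathbb Z$. Then $s_i^{-1/2}|h(s_i)|\le\sum_{j\le i}2^{(j-1-i)/2}b_j$. By Young's convolution inequality and the Cauchy--Schwarz inequality,
\begin{equation}\label{hardy}
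\sum_{i\in I_n}s_i^{-1/2}|h(s_i)|\le3\sqrt n\,\|h\|.
\end{equation}
Put $C_1=C_0+1$, $C_2=128C_1^2$, $a_i(y)=s_i|f(y)|^2$, and
\[
S_i=\max_yu(s_i,y)^+,\qquad Z_i'=\int_{\{a_i\le C_2n\}}\EE(s_i,y)\nu(dy).
\]
The functional $\Phi_1=\sum_{I_n}S_i$ has mean at most $C_0n^{3/2}$, and by \eqref{hardy} we can take $L=3\sqrt n$ for it. The functional $\Phi_2=\sum_{I_n}\log(1+Z_i')$ has mean at most $n\log(1+A)$, by Jensen's inequality and $\E\EE=1$. Adding $f\cdot h$ changes its $i$-th term by at most $(C_2n/s_i)^{1/2}|h(s_i)|$, so here we can take $L=3\sqrt{C_2}\,n$. By \eqref{conc}, for $n\ge n_0(A)$ the event
\[
\{\Phi_1<C_1n^{3/2},\ \Phi_2<n^2/12\}
\]
has probability at least $1-e^{-cn^2}$.

On this event, fewer than $n/4$ indices have $S_i\ge4C_1\sqrt n$, and fewer than $n/4$ have $Z_i'\ge e^{n/3}$. Let $i$ be any other index. If $a_i(y)>C_2n$, then $a_i(y)\ge\max\{1,8S_i^2\}$, so
\[
\log\EE(s_i,y)\le S_i\sqrt{2a_i(y)}-a_i(y)/2\le0 .
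\]
Hence $Z_i\le Z_i'+A\le2e^{n/3}$ for large $n$.
\epf

\begin{Theorem}\label{btw}
Let $\Psi=\rho\,\sign$, and let $f:\overline\OO\to\ell^2$ be H\"older continuous. Let $x\in L^p(\OO)$, where $2\le p<\infty$ and $p>d/2$. Then
\begin{equation}\label{logn}
\PP(\tau>t)\le e^{-c(\log t)^2},\qquad t\ge t_0.
\end{equation}
Here $c>0$ is independent of $x$, and $t_0$ depends on $x$ only through $|x|_p$.
\end{Theorem}

\pf
Throughout, $n$ is large depending on $|x|_p$. Define
\[
w_i=\int_{s_i}^{s_{i+1}}\eta(s)ds,\qquad\Gamma=\{\xi\in\OO:\ |w_i(\xi)|\ge\rho s_i/2\ \mbox{ for all }i\in I_n\}.
\]
We show that the Lebesgue measure $|\Gamma|$ has a very small mean, while survival until time $4^n$ forces $\Gamma$ to contain a ball which is not too small.

\emph{Step 1: the mean of $|\Gamma|$.} Fix $\xi$ outside a null set and let $\nu(dy)=g(\xi,y)|x(y)|dy$. Since $p>d/2$, we have $\nu(\OO)\le C|x|_p$ uniformly in $\xi$. Proposition \ref{point} gives $(G|X(s_i)|)(\xi)\le Z_i$, and $Z_i$ is $\FF_{s_i}$-measurable. Consider the events
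\[
A_i=\{|w_i(\xi)|\ge\rho s_i/2,\ Z_i\le2e^{n/3}\}\in\FF_{s_{i+1}},\qquad i\in I_n.
\]
By \eqref{k3} and Markov's inequality,
\[
\PP(A_i\,|\,\FF_{s_i})\le\frac{4e^{n/3}}{\rho\,2^n}\le e^{-n/3}.
\]
By successive conditioning, any given family of at least $n/2$ of these events occurs with probability at most $e^{-n^2/6}$. There are at most $2^n$ such families. So Proposition \ref{gauss}(ii) yields $\PP(\xi\in\Gamma)\le e^{-cn^2}+2^ne^{-n^2/6}$. Integrating in $\xi$, we obtain $c_1>0$, independent of $x$, with
\begin{equation}\label{small}
\E|\Gamma|\le e^{-c_1n^2}.
\end{equation}

\emph{Step 2: regularity of $w_i$.} By \eqref{weak},
\begin{equation}\label{odo}
w_i=G\Big(X(s_i)-X(s_{i+1})+\int_{s_i}^{s_{i+1}}XdW\Big).
\end{equation}
Fix $0<\gamma<\min\{1,2-d/p\}$. By elliptic regularity, $G$ maps $L^p(\OO)$ boundedly into the functions in $C^\gamma(\overline\OO)$ which vanish on $\partial\OO$. Put $\eps=c_1\gamma/(4d)$ and
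\[
\zeta=\inf\{s:\ \max_y\EE(s,y)>e^{\eps n^2}\}.
\]
Up to time $\zeta$ we have $|X|\le e^{\eps n^2}|x|$. The Burkholder--Davis--Gundy inequality, applied at each point of $\OO$, shows that
\[
\E\Big|\int_{s_i}^{s_{i+1}}1_{\{s\le\zeta\}}XdW\Big|_p^p\le C\big(2^ne^{\eps n^2}|x|_p\big)^p,\qquad i\in I_n.
\]
So \eqref{odo} gives $\E\big[1_{\{\zeta\ge4^n\}}\sum_{I_n}|w_i|_{C^\gamma}\big]\le Cn2^ne^{\eps n^2}|x|_p$. Let $\Omega_n$ be the event that $|w_i|_{C^\gamma}\le e^{2\eps n^2}$ for all $i\in I_n$. Markov's inequality and Proposition \ref{gauss}(i) yield $\PP(\Omega_n^c)\le2e^{-\eps n^2/2}$.

\emph{Step 3: conclusion.} On $\Omega_n\cap\{\tau>4^n\}$, the set $\{X(4^n)\ne0\}$ has positive measure. By \eqref{alive}, there is a point $\xi_*$ at which the continuous versions satisfy $|w_i(\xi_*)|=\rho s_i$ for all $i\in I_n$. Extend the $w_i$ by zero outside $\OO$. On the ball with centre $\xi_*$ and radius $(\rho e^{-2\eps n^2})^{1/\gamma}$ we then have $|w_i|\ge\rho s_i-\rho\ge\rho s_i/2$. This ball therefore lies in $\Gamma$, and $|\Gamma|\ge ce^{-c_1n^2/2}$. By \eqref{small},
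\[
\PP(\tau>4^n)\le2e^{-\eps n^2/2}+Ce^{-c_1n^2/2}.
\]
Choosing $n$ with $4^n\le t<4^{n+1}$, we obtain \eqref{logn}.
\epf

\begin{Corollary}
In the situation of Theorem \ref{zhang}(i), $\E e^{\kappa\tau}<\infty$ for every $\kappa<\delta\lambda_1$. In the situation of Theorem \ref{btw}, $\E\tau^q<\infty$ for every $q>0$.
\end{Corollary}

\pf Integrate \eqref{exp} and \eqref{logn}. \epf

\begin{Remark}
The extinction theorem of \cite{BBDR} concerns $\Psi=\rho\,\sign+\widetilde\Psi$, where $\widetilde\Psi$ is Lipschitz with $\widetilde\Psi'\ge\delta>0$ and, as used in its proof, $r\widetilde\Psi(r)\ge0$. Theorem \ref{zhang}(i) covers this case with $m=0$. A critical level $x_c\ne0$ is handled, as there, by considering $X-x_c$.
\end{Remark}

\section{Optimality and failure of self-organized criticality}

The lower bounds for the BTW model rest on the fact that a layer with enough mass protects the region it surrounds. For an open set $Q\subset\OO$, we say that $Q$ is \emph{intact at time $t$} if $X(t)=x\EE(t)$ a.e.\ in $Q$.

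\begin{Proposition}\label{shield}
Let $\Psi=\rho\,\sign$, $x\ge0$ and $0\le a<b$. Let $Q'\subset Q\subset\OO$ be open, and let $\chi\in C_c^\infty(Q)$ with $0\le\chi\le1$ and $\chi=1$ on $Q'$. Then the following holds $\PP$-a.s. If $Q$ is intact at time $a$ and
\begin{equation}\label{wall}
\rho(b-a)|\Delta\chi|\le x\min_{a\le s\le b}\EE(s)\quad\mbox{a.e. in }Q\setminus Q',
\end{equation}
then $Q'$ is intact at time $b$.
\end{Proposition}

\pf
Put $Y=X/\EE$, $\underline\EE=\min_{[a,b]}\EE$ and $w=\int_a^b\eta\,ds$. By Proposition \ref{point}, $0\le Y(t)\le Y(s)\le x$ for $s\le t$. For a partition $(t_j)$ of $[a,b]$ we get
\begin{align*}
X(a)-X(b)+\sum_j\int_{t_j}^{t_{j+1}}Y(t_j)\EE\,dW&=\sum_j\EE(t_{j+1})\big(Y(t_j)-Y(t_{j+1})\big)\\
&\ge\underline\EE\,\big(Y(a)-Y(b)\big).
\end{align*}
By monotonicity, $\sum_j\int_{t_j}^{t_{j+1}}|Y(t_j)-Y(s)|^2ds\le x^2\max_j(t_{j+1}-t_j)$. Also $\E\max_{s\le b}\EE(s,\xi)^2$ is bounded in $\xi$. So the sum of stochastic integrals tends to $\int_a^bXdW$ in $L^2(\Omega\times\OO)$ as the mesh tends to zero. As in \eqref{odo}, we conclude that $w\in H^2\cap H_0^1$ and
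\begin{equation}\label{super}
-\Delta w\ge\underline\EE\,\big(Y(a)-Y(b)\big)\ge0 .
\end{equation}
In particular $w\ge0$.

Let $v=\rho(b-a)\chi-w$. Almost everywhere on $\{v>0\}$ we have $\chi>0$, so $Y(a)=x$. There we also have $w<\rho(b-a)$, so $Y(b)=0$ by \eqref{alive}. Hence $-\Delta v\le0$ on $\{v>0\}$, by \eqref{wall} and \eqref{super}. It follows that $|\nabla v^+|_2^2=\langle-\Delta v,v^+\rangle_2\le0$, that is, $v\le0$. Since $\eta\le\rho$, this forces $w=\rho(b-a)$ on $Q'$. Then $\Delta w=0$ on $Q'$, and \eqref{super} gives $Y(b)=Y(a)=x$ there.
\epf

We also need a standard estimate for a real Brownian motion $\beta$. If $h(0)=0$, $h'\in L^2(0,T)$, $T\ge1$ and $q>1$, then
\begin{equation}\label{cm}
\PP\big(\beta\ge h-1\mbox{ on }[0,T]\big)\ge(cT^{-1/2})^{\frac q{q-1}}\exp\Big(-\frac q2\int_0^T|h'|^2ds\Big).
\end{equation}
Indeed, $\PP(\beta\ge-1\mbox{ on }[0,T])\ge cT^{-1/2}$ by the reflection principle. By the Cameron--Martin formula and H\"older's inequality, this probability is at most $\PP(\beta\ge h-1\mbox{ on }[0,T])^{1-1/q}\exp(\frac{q-1}2\int_0^T|h'|^2ds)$.

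\begin{Theorem}\label{sharp}
Let $d\ge1$ and $N=1$.
\begin{enumerate}
\item[(i)] Let $\Psi$ be given by \eqref{soc} with $\delta>0$, let $f\equiv\sqrt{2\delta\lambda_1}$, and let $\langle x,e_1\rangle_2>0$. Then
\[
\lim_{t\to\infty}t^{-1}\log\PP(\tau>t)=-\delta\lambda_1 .
\]
\item[(ii)] Let $\Psi=\rho\,\sign$ and let $f$ be Lipschitz. Suppose that for some open ball $Q$ with $\overline Q\subset\OO$ we have $f\ge0$ in $Q$, $f>0$ on $\partial Q$, and $f$ has a zero in $Q$. If $x\ge0$ and $x_0:=\operatorname{ess\,inf}_Qx>0$, then
\[
\PP(\tau>t)\ge e^{-C(\log t)^2}\qquad\mbox{for large }t.
\]
\end{enumerate}
\end{Theorem}

Part (ii) applies, for instance, to $f(\xi)=|\xi-\xi_0|^2$ with $\xi_0\in\OO$. So even for one smooth mode, the BTW extinction time may have no exponential moment.\medskip

\pf
(i) Let $\sigma=\sqrt{2\delta\lambda_1}$ and $Z(t)=\exp(\sigma(\beta_1(t)-\sigma t))$. Variation of constants in \eqref{weak} with $j=1$ gives
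\[
\langle X(t),e_1\rangle_2\ge Z(t)\Big(\langle x,e_1\rangle_2-\rho\lambda_1|e_1|_1\int_0^tZ(s)^{-1}ds\Big).
\]
Let $\eps>0$ and $h(s)=(\sigma+\eps)s+M\min\{s,1\}$. If $\beta_1\ge h-1$ on $[0,t]$, then
\[
\int_0^tZ^{-1}ds\le e^\sigma\int_0^\infty e^{-\sigma\eps s-\sigma M\min\{s,1\}}ds .
\]
For $M$ large, independently of $t$, this implies $X(t)\ne0$. By \eqref{cm}, $\liminf t^{-1}\log\PP(\tau>t)\ge-q(\sigma+\eps)^2/2$. Let $q\downarrow1$ and $\eps\downarrow0$, and combine with \eqref{exp}.

(ii) Fix $0<\eps<\min_{\partial Q}f$. The sets $Q_i=\{\xi\in Q:\ f(\xi)<\eps2^{-i}\}$, $i\ge0$, are open and nonempty. Since $f$ is Lipschitz, $Q_{i+1}$ has distance at least $c2^{-i}$ from the complement of $Q_i$. So there are $\chi_i\in C_c^\infty(Q_i)$ with $0\le\chi_i\le1$, $\chi_i=1$ on $Q_{i+1}$ and $|\Delta\chi_i|\le C4^i$. Fix $a\in(0,1)$ with $\rho a|\Delta\chi_0|_\infty\le x_0e^{-\eps-\eps^2/2}$, and define $M$ by $M\eps/4-\eps^2/2=3$.

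For large $t$ put $n=\log t$, $T_0=0$, $T_1=a$, and $T_{i+1}=4^in$ for $i\ge1$. Let $j$ satisfy $t\le T_{j+1}<4t$. Define
\[
h(s)=\begin{cases}Mns/a,&0\le s\le a,\\ Mn,&a\le s\le n,\\ M\sqrt{ns},&s\ge n.\end{cases}
\]
Then $\int_0^{4t}|h'|^2ds\le Cn^2$. By \eqref{cm}, the event $\{\beta_1\ge h-1\mbox{ on }[0,4t]\}$ has probability at least $e^{-Cn^2}$.

On this event, \eqref{wall} holds for $\chi_0$ on $[T_0,T_1]$ by the choice of $a$. Let $1\le i\le j$, $s\in[T_i,T_{i+1}]$ and $\xi\in Q_i\setminus Q_{i+1}$. Then $h(s)\ge Mn2^{i-1}$, so
\[
\log\EE(s,\xi)\ge\eps2^{-i-1}Mn2^{i-1}-\eps-\tfrac12\eps^24^{-i}4^in=3n-\eps .
\]
On the other hand $\rho(T_{i+1}-T_i)|\Delta\chi_i|\le Ct^2$. Thus \eqref{wall} holds for $\chi_i$ on $[T_i,T_{i+1}]$ when $t$ is large. By Proposition \ref{shield} and induction, $Q_{j+1}$ is intact at time $T_{j+1}$. Hence $\tau>t$.
\epf

\begin{Theorem}\label{survival}
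Let $d\ge5$ and $\Psi=\rho\,\sign$. There is an $f$ satisfying Hypothesis \ref{hyp}(ii), with all $f_k\in C_c^\infty(\OO)$, such that for constant initial values $x$
\[
\PP(\tau=\infty)\to1\qquad\mbox{as }x\to+\infty .
\]
\end{Theorem}

\pf
\emph{Step 1: the noise.} Put $L_k=4^k$, $r_k=e^{-L_k}$ and $T_k=2k^2L_k$. For a ball $B$, let $\theta B$ be the concentric ball with $\theta$ times the radius. Fix a large $k_0$ and a ball $B_*$ of radius $r_{k_0}$ with $2B_*\subset\OO$. It forms generation $k_0$. For $k>k_0$, give each ball $B$ of generation $k-1$ a family of
\[
N_k\ge c(r_{k-1}/r_k)^d\ge ce^{3.75L_k}
\]
children. These are balls $B'$ of radius $r_k$ such that the $2B'$ are disjoint and contained in $\frac14B$.

Take $\phi\in C_c^\infty(\{\frac14<|\xi|<2\})$ with $0\le\phi\le1$ and $\phi=1$ on $\{\frac12\le|\xi|\le1\}$. To each ball $B$ of generation $k>k_0$, with centre $z$, attach its own Brownian motion $\beta_B$ and the mode
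\[
f_B(\xi)=k^{-1}\phi\big((\xi-z)/r_k\big).
\]
The supports of these modes are disjoint, each generation is finite, and $k^{-1}\to0$. So $f=(f_B)$ is continuous into $\ell^2$. The norms $|\nabla f_B|_d=k^{-1}|\nabla\phi|_d$ are bounded. By \eqref{mult} and the embedding $L^{2d/(d+2)}\subset H$,
\[
|f_Bu|_{-1}^2\le C\int_{\operatorname{supp}f_B}|\nabla Gu|^2d\xi .
\]
Summing over $B$ gives Hypothesis \ref{hyp}(ii).

\emph{Step 2: good balls.} Let $B$ be of generation $k>k_0$. On $B\setminus\frac12B$ we have $\EE(k^2s)=\exp(\tilde\beta(s)-s/2)$, where $\tilde\beta(s)=k^{-1}\beta_B(k^2s)$ is a Brownian motion. Call $B$ \emph{good} if
\[
\tilde\beta\ge h-1\ \mbox{ on }[0,T_{k+1}/k^2],\qquad h(s)=\min\{1.55\,s,\ 2.1L_k+s/2\}.
\]
The slope of $h$ changes at $s=2L_k=T_k/k^2$, and $T_{k+1}/k^2=(8+o(1))L_k$. Hence $\frac12\int|h'|^2ds=(3.1525+o(1))L_k$ over this interval. By \eqref{cm} with $q=1.1$, the ball $B$ is good with probability at least $e^{-3.5L_k}$, if $k_0$ is large. So a given ball of generation $k-1$ has no good child with probability at most
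\[
p_k=\exp(-ce^{L_k/4}).
\]

If $B$ is good, then $\EE\ge e^{2.1L_k-1}$ on $[T_k,T_{k+1}]\times(B\setminus\frac12B)$. Take a cut-off function $\chi$ for the pair $\frac12B\subset B$ with $|\Delta\chi|\le Ce^{2L_k}$. For $k_0$ large and $x\ge1$, condition \eqref{wall} holds on $[T_k,T_{k+1}]$. Thus, if $B$ is good and intact at time $T_k$, all its children are intact at time $T_{k+1}$.

\emph{Step 3: survival.} Fix $k>k_0$. On $B_*\setminus\frac12B_*$ we have $\EE=1$. By Proposition \ref{shield}, for all large $x$ the ball $\frac12B_*$ is a.s.\ intact at time $T_k$, and so is every ball of generation $k$. Start from a fixed ball of generation $k-1$, pick its first good child, then the first good child of that one, and so on. The Brownian motions are independent, so this procedure never stops with probability at least $1-\sum_{j\ge k}p_j$. In that case Step 2 gives $X(T_j)\ne0$ for all $j\ge k$, and $\tau=\infty$. Since $\sum_{j\ge k}p_j\to0$ as $k\to\infty$, the proof is complete.
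\epf

\begin{Remark}
Theorem \ref{zhang}(i) applies to the noise of Theorem \ref{survival}. With this same noise, the Zhang model therefore reaches the critical state almost surely for every $\delta>0$, while the BTW model does not. We have not determined the smallest dimension in which such an example exists. Nor do we decide almost sure extinction for fast diffusion with $0<m\le(d-2)/d$.
\end{Remark}

\end{document}
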